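\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\cc}{\mathfrak c}

\title[Domination without forcing]{A non-separable Fr\'echet--Urysohn group with exponential domination, without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz, Soukup and Szentmikl\'ossy forced a model of CH containing a non-separable zero-dimensional Fr\'echet--Urysohn space in which every set of size at most $\cc$ lies in the closure of a countable set. We give a short proof from CH alone. The space is defined by one recursive formula and is a topological group. We also show that some hypothesis beyond ZFC is necessary, and we replace the other forcing construction of their paper by a short construction in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

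The pair $(\cc,\omega)$ is a \emph{dominating pair} for a space $X$ if every subset of $X$ of size at most $\cc$ is contained in the closure of a countable subset of $X$. Gruenhage, Tkachuk and Wilson \cite{GTW} introduced this property under the name \emph{exponential $\omega$-domination}. A space is \emph{Fr\'echet--Urysohn} if, whenever $x\in\overline A$, some sequence in $A$ converges to $x$.

\subsection*{Previous results}
Problem 4.6 of \cite{GTW} asks whether every Fr\'echet--Urysohn space with dominating pair $(\cc,\omega)$ is separable. The principal construction of Juh\'asz, Soukup and Szentmikl\'ossy gives a consistent negative answer \cite[Theorem 4.9]{JSS}:
\begin{quote}
\emph{It is consistent with CH that there is a non-separable, zero-dimensional, Hausdorff, Fr\'echet--Urysohn space for which $(\cc,\omega)$ is a dominating pair.}
\end{quote}
They ask whether there is a $T_2$ or $T_3$ example in ZFC \cite[Problem 4.19(1)]{JSS}. By a second forcing they obtain, again consistently with CH, a non-separable Hausdorff space with dominating pair $(\cc,\omega)$ and no uncountable free sequence \cite[Theorem 4.1]{JSS}.

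I know of no other proof of either theorem. Large Hausdorff spaces without uncountable free sequences were later constructed in ZFC \cite{JShSS,DJ}. Those constructions use Kunen's weak P-points, and their basic example is separable.

\subsection*{What is new}
The main purpose of this note is a short proof of the following strengthening of \cite[Theorem 4.9]{JSS}.

\begin{theorem}\label{A}
Assume CH. There is a non-separable, zero-dimensional, Hausdorff, Fr\'echet--Urysohn topological group for which $(\cc,\omega)$ is a dominating pair.
\end{theorem}

The proof in \cite{JSS} forces with countable spaces that carry lists of convergent sequences to be preserved. It needs a splitting lemma for ideals, an iterated refinement of topologies, an amalgamation and chain condition argument, and an analysis of names. None of these is needed here. We write down the points of the space from a tower of subsets of $\omega$. One induction proves domination, and one countable elementary submodel produces each required convergent sequence. The whole proof is in Section~\ref{main}.

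Sections \ref{haus} and \ref{cohen} prove two complements, which are not used for Theorem~\ref{A}. The first removes both the forcing and CH from \cite[Theorem 4.1]{JSS}.

\begin{theorem}\label{B}
In ZFC there is a non-separable Hausdorff space with no uncountable free sequence for which $(\cc,\omega)$ is a dominating pair.
\end{theorem}

\begin{theorem}\label{C}
After adding $\omega_2$ Cohen reals to a model of GCH, every regular Fr\'echet--Urysohn space with dominating pair $(\cc,\omega)$ is separable.
\end{theorem}

Thus CH cannot simply be omitted from Theorem~\ref{A}, and the $T_3$ case of \cite[Problem 4.19(1)]{JSS} has a negative answer. We do not settle its $T_2$ case.

\subsection*{Sources of the ideas}
The use of a tower to obtain Fr\'echet--Urysohn groups is classical; see Galvin and Miller \cite{GM}, Nyikos \cite{N}, and Orenshtein and Tsaban \cite{OT}. Formula \eqref{def} below composes homomorphisms along a version of Todorcevic's walks on ordinals \cite{T}, and Lemma~\ref{factor} rests on the familiar way such walks split. The plan of using $\omega_2$ countable sets, each dominating the earlier ones, is from \cite{JSS}.

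\section{Proof of Theorem \ref{A}}\label{main}

Assume CH. We identify $n\in\omega$ with $\{0,\dots,n-1\}$, and write $A\subseteq^*B$ if $A\setminus B$ is finite.

Let $S$ be the group of finite subsets of $\omega$ under symmetric difference, written $+$, with $0=\emptyset$. Give $S$ the topology inherited from the Cantor set $2^\omega$. It is a countable zero-dimensional Hausdorff group, and the sets $\{s:s\cap n=\emptyset\}$ form a base at $0$. Homomorphisms below are not required to be continuous.

\begin{lemma}\label{tower}
There are sets $Z_\nu\subseteq\omega$ and homomorphisms $g_\nu:S\to S$, for $\nu<\omega_1$, with the following properties.
\begin{enumerate}
\item[(a)] $Z_\mu\subseteq^*Z_\nu$ for $\nu\le\mu$, and $g_\nu(s)=0$ whenever $s\cap Z_\nu=\emptyset$.
\item[(b)] If $s_k\to0$ in $S$, then some $Z_\nu$ is disjoint from $s_k$ for infinitely many $k$.
\item[(c)] For every finite $E\subseteq\omega_1$ and all $t_\nu\in S$ $(\nu\in E)$, the set
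$\{s: g_\nu(s)=t_\nu\text{ for all }\nu\in E\}$ is dense in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By CH, list the sequences converging to $0$ in order type $\omega_1$. At stage $\nu$, let $(s_k)$ be the $\nu$th sequence. Take an infinite $Y\subseteq\omega$ with $Y\subseteq^*Z_\eta$ for each of the countably many $\eta<\nu$. Alternately choose $n_i\in Y$ and $k_i\in\omega$, both strictly increasing in $i$, so that
\[
n_i\notin\bigcup_{j<i}s_{k_j}\qquad\text{and}\qquad s_{k_i}\cap\{n_0,\dots,n_i\}=\emptyset .
\]
Put $Z_\nu=\{n_0,n_2,n_4,\dots\}$. This gives a $\subseteq^*$-decreasing sequence of infinite sets satisfying (b).

Since we always omit infinitely many points of $Y$, the sets $D_\nu=Z_\nu\setminus Z_{\nu+1}$ are infinite. Any two of them have finite intersection. Define $g_\nu$ on the basis of singletons so that $g_\nu(\{n\})=0$ for $n\notin D_\nu$, and every element of $S$ equals $g_\nu(\{n\})$ for infinitely many $n\in D_\nu$. Then (a) holds.

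For (c), let $s\in S$ and $m\in\omega$. For each $\nu\in E$ choose $m_\nu\ge m$ that lies in $D_\nu$, lies in no other $D_\mu$ with $\mu\in E$, and satisfies $g_\nu(\{m_\nu\})=t_\nu+g_\nu(s)$. Then $s'=s+\sum_{\nu\in E}\{m_\nu\}$ agrees with $s$ below $m$, and $g_\nu(s')=t_\nu$ for all $\nu\in E$.
\end{proof}

\subsection*{The space}
For $0<\beta<\omega_2$ fix a surjection $e_\beta:\omega_1\to\beta$, and for $\xi<\beta$ put
\[
\nu(\xi,\beta)=\min\{\nu:e_\beta(\nu)\ge\xi\}.
\]
By recursion on $\beta<\omega_2$ define homomorphisms $x_\beta:S\to S^{\omega_2}$ by
\begin{equation}\label{def}
x_\beta(s)(\xi)=
\begin{cases}
0&\text{if }\xi>\beta,\\
s&\text{if }\xi=\beta,\\
x_{e_\beta(\nu)}\bigl(g_\nu(s)\bigr)(\xi)&\text{if }\xi<\beta,\text{ where }\nu=\nu(\xi,\beta).
\end{cases}
\end{equation}
Let $X$ be the subgroup of $S^{\omega_2}$ generated by the countable sets $B_\beta=x_\beta[S]$, for $\beta<\omega_2$. With the product topology, $X$ is a zero-dimensional Hausdorff group.

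\subsection*{Domination and non-separability}
Consider the closed subgroups
\[
H_\beta=\{x\in S^{\omega_2}:x(\xi)=0\text{ for all }\xi>\beta\}.
\]

\begin{lemma}\label{dense}
$B_\beta$ is a dense subset of $H_\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. Let $F\subseteq\beta$ be finite, and let $U_\xi\subseteq S$ be non-empty and open for $\xi\in F\cup\{\beta\}$. Split $F$ into the pieces $F_\nu=\{\xi\in F:\nu(\xi,\beta)=\nu\}$. For each of the finitely many non-empty pieces we have $\max F_\nu\le e_\beta(\nu)<\beta$. So the induction hypothesis gives $t_\nu\in S$ with
\[
x_{e_\beta(\nu)}(t_\nu)(\xi)\in U_\xi\qquad\text{for all }\xi\in F_\nu .
\]
By (c) there is $s\in U_\beta$ with $g_\nu(s)=t_\nu$ for all these $\nu$. By \eqref{def}, $x_\beta(s)(\xi)\in U_\xi$ for all $\xi\in F\cup\{\beta\}$.
\end{proof}

Every $A\subseteq X$ of size at most $\omega_1=\cc$ lies in some $H_\beta$, and hence in the closure of the countable set $B_\beta$. So $(\cc,\omega)$ is a dominating pair for $X$. No such $A$ is dense, since $H_\beta$ is closed and does not contain $B_{\beta+1}$. So $X$ is not separable.

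\subsection*{The Fr\'echet--Urysohn property}
Let $A\subseteq X$ and $0\in\overline A$. Since $X$ is a group, it suffices to find a sequence in $A$ converging to $0$.

Take a countable elementary submodel $M$ of a sufficiently large $H(\theta)$ that has as elements $A$, $X$ and the sequences $(Z_\nu)$, $(g_\nu)$, $(e_\beta)$, $(x_\beta)$. Then $\lambda=M\cap\omega_1$ is a countable ordinal. On $X\cap M$, each coordinate outside $M$ is controlled by a coordinate inside $M$:

\begin{lemma}\label{factor}
For each $\xi\in\omega_2\setminus M$ there are $\delta\in M\cap\omega_2$ and $\mu\in[\lambda,\omega_1)$ such that, for all $x\in X\cap M$,
\[
x(\delta)\cap Z_\mu=\emptyset\quad\Longrightarrow\quad x(\xi)=0 .
\]
\end{lemma}

\begin{proof}
By elementarity, each $x\in X\cap M$ is a finite sum of points $x_\beta(s)$ with $\beta\in M$. If $\xi$ is above all of $M\cap\omega_2$, then $x(\xi)=0$, and any $\delta$ and $\mu$ will do. Otherwise let $\delta$ be the least element of $M\cap\omega_2$ above $\xi$, so that
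\begin{equation}\label{gap}
M\cap[\xi,\delta)=\emptyset .
\end{equation}
We claim that
\begin{equation}\label{through}
x(\xi)=x_\delta\bigl(x(\delta)\bigr)(\xi)\qquad\text{for all }x\in X\cap M .
\end{equation}
Both sides are additive in $x$, so it is enough to treat $x=x_\beta(s)$. We do this for all $s\in S$ by induction on $\beta\in M\cap\omega_2$.

If $\beta<\delta$, then $\beta<\xi$ by \eqref{gap}, and both sides are $0$. If $\beta=\delta$, then $x(\delta)=s$ and \eqref{through} is immediate. If $\beta>\delta$, let $\nu=\nu(\delta,\beta)$. Then $\nu\in M$, so $\eta\in M$ and $e_\beta(\eta)\in M$ for every $\eta\le\nu$. By \eqref{gap}, for these $\eta$ we have $e_\beta(\eta)\ge\xi$ if and only if $e_\beta(\eta)\ge\delta$. Hence $\nu(\xi,\beta)=\nu$ as well. By \eqref{def}, $x$ agrees at both $\xi$ and $\delta$ with $x_{e_\beta(\nu)}(g_\nu(s))$, to which the induction hypothesis applies. This proves \eqref{through}.

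Put $\mu=\nu(\xi,\delta)$. Since $e_\delta\in M$ and $e_\delta(\mu)\in[\xi,\delta)$, \eqref{gap} gives $\mu\notin M$, that is, $\mu\ge\lambda$. By \eqref{through} and \eqref{def},
\[
x(\xi)=x_{e_\delta(\mu)}\bigl(g_\mu(x(\delta))\bigr)(\xi).
\]
By (a), this is $0$ if $x(\delta)\cap Z_\mu=\emptyset$.
\end{proof}

Enumerate $M\cap\omega_2$ as $\{\delta_i:i<\omega\}$. For each $n$ we find $a_n\in A\cap M$ with
\begin{equation}\label{choice}
a_n(\delta_i)\cap(n\cup Z_\lambda)=\emptyset\qquad\text{for all }i\le n .
\end{equation}
Fix $n$. Since $0\in\overline A$, there is a sequence $(b_k)$ in $A$ such that $s_k=\bigcup_{i\le n}b_k(\delta_i)$ is disjoint from $k$, for every $k$. By (b) there is $\nu$ such that $s_k\cap Z_\nu=\emptyset$ for infinitely many $k$. As $A,\delta_0,\dots,\delta_n\in M$, elementarity lets us take both $(b_k)$ and $\nu$ in $M$. Then $\nu<\lambda$, so $n\cup Z_\lambda\subseteq k\cup Z_\nu$ for all large $k$. Choose such a $k$ with $s_k\cap Z_\nu=\emptyset$, and put $a_n=b_k$. This gives \eqref{choice}.

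We check that $a_n(\xi)\to0$ for every $\xi<\omega_2$. For $\xi\in M$ this is immediate from \eqref{choice}. For $\xi\notin M$, take $\delta$ and $\mu$ from Lemma~\ref{factor}. For all large $n$ we have $\delta\in\{\delta_0,\dots,\delta_n\}$ and $Z_\mu\subseteq n\cup Z_\lambda$. Then $a_n(\delta)\cap Z_\mu=\emptyset$ by \eqref{choice}, so $a_n(\xi)=0$. Thus $a_n\to0$, and Theorem~\ref{A} is proved. \qed

\section{Proof of Theorem \ref{B}}\label{haus}

Recall that a transfinite sequence is \emph{free} if each initial segment and the complementary final segment have disjoint closures. We borrow the refinement by final segments from \cite{JSS}, and the idea of joining two ultrafilter limits into one point from \cite{JShSS}. Taking finite sets as points makes the Hausdorff property automatic and avoids weak P-points.

Let $K$ be the Stone space of the complete Boolean algebra of regular open subsets of $\mathbb R$. It is compact Hausdorff and extremally disconnected, so disjoint open sets have disjoint closures. The rational intervals give a countable family $\mathcal P$ of infinite clopen sets such that every non-empty open subset of $K$ contains a member of $\mathcal P$.

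Let $\mathcal F$ be the space of non-empty finite subsets of $K$, with basic open sets $\langle U\rangle=\{F:F\subseteq U\}$ for $U$ open in $K$. Disjoint members of $\mathcal F$ have disjoint neighbourhoods. Call $C\subseteq\mathcal F$ \emph{uniform} if it is countably infinite and its members are pairwise disjoint and of equal size.

\begin{lemma}\label{limit}
If $C$ is uniform and $T\subseteq K$ has size at most $\cc$, then the closure of $C$ in $\mathcal F$ contains a set $F\subseteq\overline{\bigcup C}\setminus T$.
\end{lemma}

\begin{proof}
List the members of $C$ as $\{a_{n,1},\dots,a_{n,k}\}$, $n<\omega$. In a regular Hausdorff space, every injective sequence has a subsequence whose terms have pairwise disjoint open neighbourhoods. Passing to a subsequence $k$ times, we may assume this of each $(a_{n,j})_{n<\omega}$.

Distinct ultrafilters on $\omega$ contain disjoint sets, and disjoint open subsets of $K$ have disjoint closures. Hence each map $u\mapsto\lim_{n\to u}a_{n,j}$ is injective on the $2^{\cc}$ free ultrafilters. So for some $u$ all $k$ limits lie outside $T$. Let $F$ be the set of these limits. If $F\in\langle U\rangle$, then $\{a_{n,1},\dots,a_{n,k}\}\in\langle U\rangle$ for $u$-almost all $n$.
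\end{proof}

We build an increasing chain $(X_\alpha)_{\alpha<\cc^+}$ of pairwise disjoint subfamilies of $\mathcal F$; that is, distinct members of each $X_\alpha$ are disjoint subsets of $K$. Each $X_\alpha$ will have size at most $\cc$. Start with $X_0=\emptyset$ and take unions at limits. To obtain $X_{\alpha+1}$, add the following sets one at a time, each disjoint from all sets chosen before it:
\begin{enumerate}
\item[(i)] one singleton inside each member of $\mathcal P$; call this countable family $B_\alpha$;
\item[(ii)] for each of the at most $\cc$ pairs of uniform $C,D\subseteq X_\alpha$, a set lying in the $\mathcal F$-closures of both $C$ and $D$.
\end{enumerate}
Lemma~\ref{limit} permits this, with $T$ the union of the sets already chosen. For (i), apply it to a family of singletons inside the given clopen set and take one point of the resulting set. For (ii), apply it to $C$ and to $D$ and take the union of the two resulting sets.

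Let $X=\bigcup_\alpha X_\alpha$, a Hausdorff subspace of $\mathcal F$. Refine its topology by declaring each $Y_\gamma=\bigcup_{\beta\ge\gamma}B_\beta$ open. Every subset of $X$ of size at most $\cc$ lies in some $X_\alpha$. Since $X_\alpha$ misses the non-empty open set $Y_\alpha$, the space is not separable. A basic neighbourhood of a point of $X_\alpha$ has the form $\langle U\rangle\cap X$, or $\langle U\rangle\cap Y_\gamma$ with $\gamma<\alpha$. In either case it meets $B_\alpha$. So $X_\alpha\subseteq\overline{B_\alpha}$, and $(\cc,\omega)$ is a dominating pair.

Finally, in any injective $\omega_1$-sequence in $X$, uncountably many terms have the same size. So some initial segment contains a uniform family $C$ while the complementary final segment contains a uniform family $D$. A point added for $C,D$ in (ii) belongs to no $Y_\gamma$, so the refinement did not change its neighbourhoods. It therefore lies in $\overline C\cap\overline D$, and the sequence is not free. \qed

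\section{Proof of Theorem \ref{C}}\label{cohen}

We combine the argument of \cite[Theorem 2.4]{JSS} with Kunen's isomorphism-of-names argument \cite{K}. In the extension, $\cc=2^{\omega_1}=\omega_2$. Suppose that $X$ is a non-separable regular Fr\'echet--Urysohn space there, with dominating pair $(\cc,\omega)$. Then no set of size at most $\omega_2$ is dense in $X$.

Take an elementary submodel $N$ of a large $H(\theta)$ that has size $\omega_2$, is closed under $\omega_1$-sequences, and contains $X$ and its topology. Pick a point in each non-empty open set belonging to $N$. Domination then gives a countable set $D$ meeting all these open sets.

Each $T\subseteq X\cap N$ of size at most $\omega_1$ belongs to $N$ and is not dense. By regularity and elementarity there are $d\in D$ and an open $U\in N$ with $d\in U$ and $\overline U\cap T=\emptyset$. A single $d$ works for every $T$: otherwise choose a counterexample $T_d$ for each $d$ and consider $\bigcup_{d\in D}T_d$. Fix such a $d$.

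For $\beta<\omega_2$, recursively choose an open $U_\beta\in N$ and then $y_\beta\in X\cap N$ with
\[
d\in U_\beta,\qquad \overline{U_\beta}\cap\{y_\alpha:\alpha<\beta\}=\emptyset,\qquad y_\beta\in\bigcap_{\alpha\le\beta}U_\alpha .
\]
The last choice is possible because the intersection contains $d$ and belongs to $N$.

All the $y_\alpha$ lie in the closure of one countable set $\{b_n:n<\omega\}$. Choose $\sigma_\alpha\in\omega^\omega$ with $b_{\sigma_\alpha(k)}\to y_\alpha$, and let $W_\alpha=\{n:b_n\in U_\alpha\}$. For distinct $\alpha,\beta<\omega_2$ we get
\begin{equation}\label{order}
\alpha<\beta\iff\sigma_\beta(k)\in W_\alpha\text{ for all but finitely many }k .
\end{equation}

In the ground model, let $p\in\mathrm{Fn}(\omega_2,2)$ force \eqref{order}, where $(\sigma_\alpha,W_\alpha)$ is given by a pair of nice names with countable support $I_\alpha\supseteq\operatorname{dom}p$. By CH, $\omega_2$ of these supports form a $\Delta$-system, and there are only $\omega_1$ isomorphism types of such names over its root. So for some $\alpha<\beta$ there is a bijection $I_\alpha\to I_\beta$ that fixes $I_\alpha\cap I_\beta$ pointwise and carries the $\alpha$th pair of names to the $\beta$th. Extend it to an involution of $\omega_2$. The induced automorphism of the forcing fixes $p$ and swaps the two pairs. Hence $p$ forces the right side of \eqref{order} also with $\alpha$ and $\beta$ interchanged, a contradiction. \qed

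\end{document}
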